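\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title{Metric dimension of preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric dimension of a graph is the least number of sensors whose distances to a vertex always determine that vertex. For linear preferential attachment trees on $n$ vertices it is known to grow linearly in $n$. We find its growth exponent when each vertex arrives with $m\ge2$ edges, for every degree exponent $\tau>2$ and for uniform attachment. The metric dimension is $n^{\kappa+o(1)}$, where $\kappa=1$ for $\tau<3$, $\kappa=1/2$ for the Barab\'asi--Albert graph ($\tau=3$), and $\kappa\in(1/(\tau-1),1/2)$ is given by an explicit variational formula for $\tau>3$. Thus the exponent jumps at $\tau=3$, and polynomially many sensors are needed even for uniform attachment, where all degrees are at most logarithmic. The proof reduces the problem to a competition between the neighbourhoods of a young vertex and of its well-connected parent.
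\end{abstract}

\maketitle

\section{Introduction}

Suppose that an infection starts at time zero from an unknown vertex of a connected graph $G$ and crosses each edge in one unit of time. Before the outbreak we may equip some vertices with sensors, each of which reports the time at which it is reached. How many sensors guarantee that the reports determine the source? The answer is the \emph{metric dimension} (MD) $\beta(G)$, introduced by Slater \cite{Sla} and by Harary and Melter \cite{HM}.

\emph{Algorithmic aspects.} Computing the MD is NP-hard \cite{KRR}. Trees are an exception, because their MD can be read off from the leaves and the branch points next to them \cite{Sla}. No such formula is available for the graphs in this paper, in which few vertices are leaves.

\emph{Asymptotic results.} For Erd\H os--R\'enyi graphs above the connectivity threshold, the MD was estimated by Bollob\'as, Mitsche and Pra\l at \cite{BMP} and by D\'iaz, Hartle and Moore \cite{DHM}. Mathieu and Zhou \cite{MZ} proved the upper bound $\log^2n$ for random regular graphs. Mitsche and Ru\'e \cite{MR} treated uniform random trees and forests. The closest earlier work is that of Komj\'athy and \'Odor \cite{KO}. They showed that the MD of a linear preferential attachment \emph{tree} is $(c+o(1))n$, and they computed $c$. Their argument counts fringe subtrees, so it requires that each new vertex brings one edge. The usual models of scale-free networks, starting with that of Barab\'asi and Albert \cite{BA}, attach $m\ge2$ edges per vertex. We know of no earlier result on the order of their MD.

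\emph{Our contribution.} We determine the growth exponent of the MD for all these models. Let $G_n$ be the graph in which each new vertex sends $m$ edges to earlier vertices, chosen with probability proportional to their degree plus $\delta$. Here $\delta>-m$, and $\delta=\infty$ stands for uniform attachment. The degrees follow a power law with exponent $\tau=3+\delta/m$, and the largest degree is $n^{\gamma+o(1)}$, where
\[
\gamma=\frac{m}{2m+\delta}=\frac1{\tau-1}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $m\ge2$ and $\delta\in(-m,\infty]$. Then
\[
\frac{\log\beta(G_n)}{\log n}\xrightarrow{p}\kappa(m,\delta),
\]
where $\kappa=1$ if $\delta<0$ and $\kappa=1/2$ if $\delta=0$. If $\delta>0$, then $\kappa$ is the explicit constant in \eqref{eq:kappa}, and $\gamma<\kappa<1/2$.
\end{theorem}

So a second edge per vertex reduces the number of sensors from linear to at most $n^{1/2+o(1)}$ when $\tau\ge3$. When $\tau<3$ it gives no polynomial saving. No exponent between $1/2$ and $1$ occurs. Hubs alone do not explain the cost, since $\kappa>\gamma$ whenever $\tau\neq3$. The following case shows this most clearly.

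\begin{corollary}
The uniform attachment graph with $m=2$ has maximum degree $O(\log n)$ with high probability, but its MD is $n^{\kappa+o(1)}$ with $\kappa\approx0.289$.
\end{corollary}

Our results identify the exponent only. The factor $n^{o(1)}$ remains undetermined, except that we prove $\beta(G_n)/n\to0$ also for $\delta<0$.

\emph{Methodology.} Two vertices with a common parent are separated by a sensor only if the sensor is at least as close to one of them as to the parent. If the parent is unusually central, such sensors are rare. One must then either place a sensor near almost every child of a central vertex, or scatter enough sensors to hit all the rare sets. The exponent $\kappa$ balances these two costs. For the lower bound we must show that no sensor, however well chosen, serves many more children than a typical one. For the upper bound we must control all pairs of vertices at once. Both steps need growth rates of balls around vertices of every age.

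We use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}. Viewing logarithmic ages as a branching random walk goes back to Dereich and M\"orters \cite{DM}. The growth rate $\nu(0)$ below was found by Hazra, van der Hofstad and Ray \cite{HHR}. Van der Hofstad and Zhu \cite{HZ} showed by path counting that it governs typical distances, and Du, Gong, Li and Zhu \cite{DGLZ} showed that it governs the diameter. Our Proposition~\ref{prop:dist} is an age-dependent form of their upper bounds, and of that of Bollob\'as and Riordan \cite{BR} for $\delta=0$. Lemma~\ref{lem:anc} follows an argument in \cite{DGLZ}, and Lemma~\ref{lem:core} is the connector argument of \cite{DHH}. Lemma~\ref{lem:ball} uses a tree-graph bound in the manner of \cite{AN}. Random choice of sensors is standard \cite{Bab,BMP}.

\emph{Other contexts.} The MD describes the noiseless case of source detection from infection times \cite{PTV}. Adaptive and approximate versions are studied in \cite{OT} and \cite{MJ}.

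\emph{Organisation of the rest of the paper.} Section~\ref{s:def} defines the model and $\kappa$, and states the results for each regime. Section~\ref{s:method} introduces the urn representation, explorations, and two lemmas that link the MD to neighbourhoods. Section~\ref{s:proofs} contains the proofs.

\section{Definitions and numerical values for $\kappa$}\label{s:def}

We write $d(u,v)$ for graph distance and $B(v,r)$ for the set of vertices within distance $r$ of $v$.

\begin{definition}[MD]
A vertex $s$ \emph{separates} $u$ and $v$ if $d(s,u)\ne d(s,v)$. A vertex set is \emph{resolving} if it contains a separating vertex for every pair of distinct vertices. The MD is the least size of a resolving set.
\end{definition}

\begin{definition}[Preferential attachment graph]
The graph $G_2$ consists of $m$ edges from vertex $2$ to vertex $1$. To obtain $G_j$ from $G_{j-1}$, add vertex $j$ and then $m$ edges from $j$, one at a time. Each goes to a vertex $i<j$ with probability proportional to $\deg(i)+\delta$, where $\deg(i)$ is the current degree. If $\delta=\infty$, the vertex $i$ is uniform.
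\end{definition}

We call the $m$ edges sent by $j$ its \emph{slots}. A slot has \emph{tail} $j$, and its other endpoint is its \emph{head}. A double edge counts as a cycle of length two. For a vertex $y$ of $G_n$ we put $\alpha_y=\log y/\log n$.

\subsection*{The Barab\'asi--Albert graph and graphs with lighter tails}

Let $\delta>0$. Put $\zeta=\frac12-\gamma$, $\theta=1+\frac1{m+\delta}$ and $\varrho=(1-\frac1m)\theta\in(0,1)$. For $|\sigma|<\zeta$ let
\begin{equation}\label{eq:nu}
\nu(\sigma)=\frac{m(1-\gamma)}{\zeta^2-\sigma^2}\Big(\zeta+\sqrt{\varrho\zeta^2+(1-\varrho)\sigma^2}\Big),\qquad \Lambda(\sigma)=\log\nu(\sigma).
\end{equation}
The function $\Lambda$ is positive, smooth and even, and it increases to infinity on $\Sigma:=[0,\zeta)$. Distances will be measured in the unit $h=h_n:=\log n$.

For $\delta=0$ we put instead $\Sigma=\{0\}$, $\Lambda(0)=1$ and $h=h_n=\log n/\log\log n$. In both cases write $\Lambda_0=\Lambda(0)$, and for $z,t\ge0$ and $\alpha,\alpha'\in[0,1]$ define
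\[
g(z,t)=\inf_{\sigma\in\Sigma}\big\{(\tfrac12-\sigma)z+\Lambda(\sigma)t\big\},\qquad
D(\alpha,\alpha')=\max_{\sigma\in\Sigma}\frac{\frac12(\alpha+\alpha')+\sigma|\alpha-\alpha'|}{\Lambda(\sigma)}.
\]
Informally, in $th$ steps a vertex reaches $n^{g(z,t)}$ vertices whose labels are $n^z$ times larger than its own. The typical distance between vertices with labels near $n^\alpha$ and $n^{\alpha'}$ is $D(\alpha,\alpha')h$. We set
\begin{equation}\label{eq:kappa}
\kappa=\max_{\alpha\in[0,1],\ r\ge0}\ \min\Big\{\alpha+g(1-\alpha,r),\ \ 1-\Lambda_0\big(r+D(\alpha,1)\big)\Big\}.
\end{equation}
The first entry is the exponent of the number of vertices within distance $rh$ of $[1,n^\alpha]$. The second is the exponent of the number of random sensors needed to separate two young children of such a vertex.

\begin{theorem}[MD for $\tau\ge3$]\label{thm:light}
Let $m\ge2$ and $\delta\in[0,\infty]$. Then $\log\beta(G_n)/\log n\xrightarrow{p}\kappa$, with $\kappa$ as in \eqref{eq:kappa}.
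\end{theorem}

We record some immediate properties. The function $g$ is homogeneous of degree one, nondecreasing in both variables, and $\frac12$-Lipschitz in $z$. It satisfies
\begin{equation}\label{eq:g}
g(0,t)=\Lambda_0t,\qquad g(z,0)=\gamma z,\qquad g(z,t+t')\ge g(z,t)+\Lambda_0t'.
\end{equation}
Rounding $\sigma$ down to a multiple of $\eta$ raises the expression in the infimum by at most $\eta z$. Hence $g$ is a locally uniform limit of minima over finite subsets of $\Sigma$, and in particular is continuous. The function $D$ is nondecreasing and Lipschitz in each variable, $\Lambda_0D(\alpha,\alpha')\ge(\alpha+\alpha')/2$, and
\begin{equation}\label{eq:gD}
g(\alpha'-\alpha,t)\ge\alpha'\iff t\ge D(\alpha,\alpha')\qquad(\alpha\le\alpha').
\end{equation}

If $\delta=0$, the entries in \eqref{eq:kappa} are $\frac{1+\alpha}2+r$ and $\frac{1-\alpha}2-r$, so $\kappa=1/2$. If $\delta>0$, then $\frac12<\Lambda_0D(0,1)<1-\gamma$, where the first inequality holds because $\Lambda'(0)=0$. The second entry is therefore always below $1/2$. For $r=0$ and small $\alpha>0$ both entries exceed $\gamma$. This proves $\gamma<\kappa<1/2$, and shows that $\kappa\to1/2$ as $\delta\downarrow0$.

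\subsection*{Graphs with infinite-variance degrees}

\begin{theorem}[MD for $2<\tau<3$]\label{thm:heavy}
Let $m\ge2$ and $\delta\in(-m,0)$. Then $\log\beta(G_n)/\log n\xrightarrow{p}1$ and $\beta(G_n)/n\xrightarrow{p}0$.
\end{theorem}

Theorems~\ref{thm:light} and~\ref{thm:heavy} together give Theorem~\ref{thm:main}. Table~\ref{tab} lists some values.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$\delta$ & $(-2,0)$ & $0$ & $1$ & $2$ & $6$ & $\infty$\\ \hline
$\tau$ & $(2,3)$ & $3$ & $3.5$ & $4$ & $6$ & $\infty$\\ \hline
$\gamma$ & $(1/2,1)$ & $1/2$ & $2/5$ & $1/3$ & $1/5$ & $0$\\ \hline
$\kappa$ & $1$ & $1/2$ & $0.457$ & $0.425$ & $0.363$ & $0.289$\\ \hline
\end{tabular}
\medskip
\caption{The exponent $\kappa$ for $m=2$. The decimals are approximate evaluations of \eqref{eq:kappa}.}\label{tab}
\end{table}

\section{Method and discussion}\label{s:method}

We write \emph{whp} for probability $1-o(1)$, and \emph{wop} (with overwhelming probability) for probability $1-n^{-\omega(1)}$. Intervals of vertices are intervals of labels. We omit integer parts where they do not matter.

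\subsection{The P\'olya urn representation}

\begin{theorem}[{\cite{BBCS}, \cite[Theorem 5.10]{Hof}}]
Let $\delta<\infty$, let $\psi_1=1$, and let $\psi_i\sim\mathrm{Beta}(m+\delta,(2i-3)m+(i-1)\delta)$, $i\ge2$, be independent. Given $\psi$, let all slots choose their heads independently, a slot with tail $j$ choosing $i<j$ with probability
\[
p_{ij}=\psi_i\prod_{i<k<j}(1-\psi_k).
\]
The resulting graph on $[1,n]$ has the law of $G_n$.
\end{theorem}

For $\delta=\infty$ the same holds with $\psi_i=1/i$. Call $w_i=i\psi_i/(1-\gamma)$ the \emph{weight} of $i$.

\begin{lemma}\label{lem:w}
Almost surely, for some $c,C\in(0,\infty)$, the following hold.
\begin{enumerate}
\item[(a)] The ratio $p_{ij}/\big((1-\gamma)w_ii^{-\gamma}j^{\gamma-1}\big)$ lies in $[c,C]$ for all $i<j$. It tends to $1$ as $i\to\infty$, uniformly in $j>i$.
\item[(b)] $ci^{-C}\le w_i\le C\log(i+1)$ for all $i$.
\item[(c)] The averages of $w_i$, $w_i^2$ and $\mathbf 1\{w_i\ge1\}$ over $i\le k$ converge to $1$, to $\theta=1+\frac1{m+\delta}$, and to a positive constant, respectively.
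\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta=\infty$ we have $w_i=1$ and there is nothing to prove. Otherwise the independent variables $\log(1-\psi_k)+(1-\gamma)/k$, $k\ge2$, have means and variances $O(k^{-2})$. Their series therefore converges, which gives (a). The $w_i$ are independent and converge in law to a Gamma variable with shape $m+\delta$ and mean $1$. They have uniformly exponential upper tails, and $\P(w_i\le x)=O(x^{m+\delta})$ for $i\ge2$. So (b) follows from the Borel--Cantelli lemma and (c) from the strong law of large numbers.
\end{proof}

\emph{From now on we condition on a sequence $\psi$ that satisfies Lemma~\ref{lem:w}.} Constants may depend on $\psi$, and it suffices to prove our theorems under this conditioning. For $i<j\le n$, $Z\subseteq[1,j)$ and all large $k<j$, the lemma gives
\begin{equation}\label{eq:p}
p_{ij}\le\frac{C\log n}{i},\qquad
\sum_{i\in Z}p_{ij}\le C\Big(\frac{|Z|}j\Big)^{1-\gamma}\log n,\qquad
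\sum_{i\le k,\ w_i\ge1}p_{ij}\ge c\Big(\frac kj\Big)^{1-\gamma}.
\end{equation}
With $W_i:=w_i(n/i)^\gamma$, it also gives
\begin{equation}\label{eq:W}
p_{ij}\asymp W_i/n\qquad\text{for } i\le n/2<j\le n.
\end{equation}

A \emph{path} is a sequence of distinct vertices, together with a choice of distinct slots for its steps. A step goes \emph{down} if it leads to a smaller label, and \emph{up} otherwise. The probability $P(\pi)$ that a path $\pi$ is present is the product of the $p_{ij}$ along it.

\subsection{Explorations and fronts}

An \emph{exploration} uncovers the graph by successive queries. A vertex is \emph{touched} if it is a starting vertex or an endpoint of an edge found so far. A slot is \emph{free} if its head has not been found. There are two kinds of query:
\begin{itemize}
\item \emph{reveal} the head of a free slot;
\item \emph{test} whether a slot with untouched tail has a given touched vertex as its head.
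\end{itemize}
To \emph{scan} a vertex $y$ over an interval $I$ is to test against $y$, one by one, all slots whose tails are untouched vertices of $I$.

Given the past, the free slots are independent. Each has its original law, conditioned to avoid the vertices against which it was tested. In particular, the probability that it has a given unscanned head never decreases.

\begin{definition}[Front]
A \emph{front of size $N$ at $x$} is a set of $N$ free slots with distinct touched tails in $[x,2x)$.
\end{definition}

Slots of a front are never tested, so they stay free until we choose to reveal them. Put
\[
N_0=\exp\big(\log n/(\log\log n)^2\big),\qquad n_1=n/N_0 .
\]
Note that $N_0=n^{o(1)}$ and $\log N_0=o(\log n/\log\log n)$.

\begin{lemma}[Ancestors]\label{lem:anc}
Fix $\eps>0$. From any vertex $y$ there is an exploration that uses only down-steps, touches $n^{o(1)}$ vertices, and stays within $O(\log N_0)$ steps of $y$. With probability at least $1-n^{-3}$ it finds either a vertex in $[1,n^\eps]$ or a front of size $N_0$ at some $x\in[n^\eps,\min\{y,n_1\}]$.
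\end{lemma}

\begin{proof}
Reveal all slots of $y$, then all slots of the new vertices found, and so on, generation by generation. Stop if a vertex in $[1,n^\eps]$ appears, if a generation has at least $N_0^3$ vertices, or after $C\log N_0$ generations. In the second case, reveal one more slot of each of $N_0^3$ vertices of the last generation.

By \eqref{eq:p}, each of the $n^{o(1)}$ revealed slots hits an already touched vertex with conditional probability at most $n^{-\eps+o(1)}$. So with probability at least $1-n^{-4}$ there are at most $C_\eps$ such collisions. No generation is empty, since a nonempty set that contains the heads of all its slots contains vertex $1$. In a step without collisions the generation size at least doubles. Hence, if $C$ is large, the size $N_0^3$ is reached within $C\log N_0$ generations.

Each of the last $N_0^3$ slots has its head in $[1,n_1]$ with probability at least $c/N_0$, by \eqref{eq:p}. So wop we find at least $cN_0^2/2-C_\eps$ new vertices in $[1,n_1]$. Unless one of them is at most $n^\eps$, some interval $[2^in^\eps,2^{i+1}n^\eps)$ contains $N_0$ of them.
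\end{proof}

\subsection{Expressing the metric dimension with neighbourhoods}

The first lemma is the basis of our upper bounds.

\begin{lemma}[Private branch]\label{lem:private}
Suppose that $u$ lies on no cycle of length at most $4\ell+4$, and let $u_1,u_2$ be the heads of two of its slots. For $k=1,2$, let $Q_k$ be a set of vertices within distance $\ell$ of $u_k$ in $G_n-u$. For every $v\ne u$ there is a $k$ such that $d(y,u)<d(y,v)$ for all $y\in Q_k$.
\end{lemma}

\begin{proof}
Otherwise there are $y_k\in Q_k$, $k=1,2$, with $d(y_k,v)\le d(y_k,u)\le\ell+1$. A geodesic from $y_k$ to $v$ then avoids $u$. So $u_1$ and $u_2$ are joined in $G_n-u$, via $y_1,v,y_2$, by a walk of length at most $4\ell+2$. This puts $u$ on a cycle of length at most $4\ell+4$.
\end{proof}

The second lemma is the basis of our lower bounds. It plays the part that sibling leaves play in Slater's formula. Write $u^*$ for the head of the first slot of $u$, and say that $s$ \emph{captures} $u$ if $d(s,u)\le d(s,u^*)$.

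\begin{lemma}[Siblings]\label{lem:sib}
Let $\HH\subseteq[1,n/2]$ be determined by $G_{n/2}$, with $W_i\ge1$ for all $i\in\HH$. Put
\[
S=\sum_{i\in\HH}W_i,\qquad U=\{u\in(n/2,n]:u^*\in\HH\}.
\]
If $S\to\infty$ in probability, then whp every resolving set captures at least $cS$ vertices of $U$.
\end{lemma}

\begin{proof}
If $u^*=v^*$ and $s$ captures neither $u$ nor $v$, then $d(s,u)=d(s,u^*)+1=d(s,v)$. So a resolving set captures at least $X=\sum_{i\in\HH}(X_i-1)_+$ vertices of $U$, where $X_i=|\{u\in U:u^*=i\}|$.

Condition on $G_{n/2}$. By \eqref{eq:W}, $X_i$ is a sum of about $n/2$ independent indicators, each with mean of order $W_i/n$. As $W_i\ge1$, we get $\E(X_i-1)_+\ge cW_i$, so $\E X\ge cS$. Resampling $u^*$ changes $X$ by at most one, and changes it with probability $O(S/n)$. The Efron--Stein inequality gives $\operatorname{Var}X=O(S)$, and Chebyshev's inequality finishes the proof.
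\end{proof}

\section{Proofs}\label{s:proofs}

In Sections~\ref{s:up}--\ref{s:light} we assume $\delta\ge0$, that is, $\gamma\le1/2$. For given $\sigma$ we write $\bs=\frac12-\sigma$.

\subsection{Upper bounds on neighbourhoods}\label{s:up}

For $\delta>0$, the number $\nu(\sigma)$ in \eqref{eq:nu} is the largest eigenvalue of
\[
\mathbf M(\sigma)=(1-\gamma)\begin{pmatrix}\dfrac{m}{\zeta+\sigma}&\dfrac{\theta}{\zeta+\sigma}\\[3mm]\dfrac{m(m-1)}{\zeta-\sigma}&\dfrac{m}{\zeta-\sigma}\end{pmatrix}.
\]
Let $(a_1,a_2)^{\mathsf T}$ be a positive right eigenvector for it. Let $\mu_r(y)$ be the expected number of paths from $y$ in $G_n$ of length at most $r$.

\begin{lemma}[Path counting]\label{lem:path}
Fix $T<\infty$. Uniformly in $y\le n$ and $t\in[0,T]$,
\begin{equation}\label{eq:mu}
\mu_{th}(y)\le n^{g(1-\alpha_y,t)+o(1)}.
\end{equation}
The expected number of vertices on cycles of length at most $th$ is at most $n^{\Lambda_0t+o(1)}$.
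\end{lemma}

\begin{proof}
Fix $\sigma\in\Sigma$. We claim that, uniformly for $k\le Th$,
\begin{equation}\label{eq:tilt}
\sum_{\pi=(y,\pi_1,\dots,\pi_k)}P(\pi)\,(n/\pi_k)^{\bs}\le n^{\Lambda(\sigma)k/h+o(1)}(n/y)^{\bs}.
\end{equation}

Let $\delta>0$. A vertex entered by a down-step has $m$ unused slots, and one entered by an up-step has $m-1$. To a vertex $x$ with $l$ unused slots assign the value $f(x,l)=(la_1+w_xa_2)x^{-\bs}$. By Lemma~\ref{lem:w} and partial summation, as $x\to\infty$,
\begin{align*}
\sum_{i<x}p_{ix}f(i,m)&\sim\frac{1-\gamma}{\zeta+\sigma}(ma_1+\theta a_2)\,x^{-\bs}=\nu(\sigma)a_1x^{-\bs},\\
m\sum_{j>x}p_{xj}f(j,m-1)&\sim\frac{m(1-\gamma)}{\zeta-\sigma}\big((m-1)a_1+a_2\big)w_xx^{-\bs}=\nu(\sigma)a_2w_xx^{-\bs}.
\end{align*}
Thus summing over one further step from $x$ multiplies $f$ by at most $\nu(\sigma)+\eta$ if $x\ge x_0(\eta)$, and by at most a constant otherwise. A path visits $[1,x_0)$ fewer than $x_0$ times. Also $cx^{-\bs}\le f(x,l)\le Cx^{-\bs}\log n$ for $x\le n$. Since $\eta$ is arbitrary, \eqref{eq:tilt} follows.

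If $\delta=0$, take $f(x)=(1+w_x)x^{-1/2}$. We have $p_{ij}\le Cw_i/\sqrt{ij}$ and $\sum_{i\le n}(1+w_i)^2/i=O(\log n)$. So each step multiplies $f$ by at most $C\log n$. As $C^{Th}=n^{o(1)}$, \eqref{eq:tilt} follows again.

To get \eqref{eq:mu}, use $n/\pi_k\ge1$, sum over $k$, and minimise over a fine finite subset of $\Sigma$. A cycle through $y$ consists of a path from $y$ and a closing edge. The closing edge has probability at most $C(y\pi_k)^{-1/2}\log n$, because $\gamma\le1/2$. By \eqref{eq:tilt} with $\sigma=0$, the vertex $y$ lies on a cycle of length at most $th$ with probability at most $n^{\Lambda_0t+o(1)}/y$. Now sum over $y$.
\end{proof}

The next lemma says that a ball is large only if a single vertex in it is old enough to account for its size.

\begin{lemma}[Balls]\label{lem:ball}
Fix $\eps>0$ and $T<\infty$. Whp, for all $v\le n$ and $t\le T$,
\[
|B(v,th)|\le n^{\eps}\max_{y\in B(v,th)}n^{g(1-\alpha_y,\ t-d(v,y)/h)} .
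\]
\end{lemma}

\begin{proof}
Fix $v$, an integer $r\le Th$ and $M\ge1$. Let $\mathcal E$ be the event that $\mu_{r-d(v,y)}(y)\le M$ for all $y\in B(v,r)$. On $\mathcal E$, take a breadth-first spanning tree of the ball.

An ordered $k$-tuple of vertices of the ball spans a subtree, which can be built from $v$ by adding $k$ branches in turn. Each branch starts at one of at most $k(r+1)$ vertices $y$ already present. If $y$ has depth $j$, the branch is a path of length at most $r-j$ on new slots, and $\mu_{r-j}(y)\le M$. Since slots are independent, summing over the branches in reverse order gives
\[
\E\big[|B(v,r)|^k\,\mathbf 1_{\mathcal E}\big]\le\big(k(r+1)M\big)^k .
\]
For a large constant $k$, Markov's inequality yields $\P(\mathcal E,\ |B(v,r)|>n^{\eps/2}M)\le n^{-2}$. Take a union bound over $v$, over $r$, and over the powers of two $M\le2n$. Then apply \eqref{eq:mu}.
\end{proof}

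\subsection{Lower bounds on neighbourhoods}

We now show that the exponent $g$ is attained, even when many vertices have to be avoided. We first treat a bounded number of steps.

\begin{lemma}\label{lem:block}
Fix $\eps,\Phi>0$ and $\eta\in(0,1)$. There are an integer $L$ and $J=N_0^{o(1)}$ such that the following holds for large $n$. Let $\phi\in[0,\Phi]$ and $x\in[n^\eps,2n_1]$, and put
\[
A=n^{\phi L/h},\qquad\lambda=n^{(g(\phi,1)-\eta)L/h},\qquad I=[x/J,Jx].
\]
Take any slot with tail in $[x,2x)$. The expected number of paths of length $L$ in $I$ that begin with a down-step along this slot, and end at a vertex of weight at least $1$ in $[Ax,2Ax)$, is at least $2\lambda$.
\end{lemma}

\begin{proof}
Let $\delta>0$, so that $n^{1/h}=e$. Here $J$ will be a constant. Describe a step by its direction ($1$ for down, $2$ for up) and by the increment $\xi$ of the logarithm of the label. By Lemma~\ref{lem:w}, sums over paths of bounded length in $I$ are Riemann sums. As $x\to\infty$ they converge, uniformly in the starting slot, to integrals of products of the kernel
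\[
\mathbf K(d\xi)=(1-\gamma)\begin{pmatrix}me^{(1-\gamma)\xi}\mathbf 1_{\xi<0}&\theta e^{(1-\gamma)\xi}\mathbf 1_{\xi<0}\\ m(m-1)e^{\gamma\xi}\mathbf 1_{\xi>0}&me^{\gamma\xi}\mathbf 1_{\xi>0}\end{pmatrix}d\xi .
\]
The row is the direction of the current step and the column that of the next step.

For $|\sigma|<\zeta$ we have $\int e^{-\bs\xi}\mathbf K(d\xi)=\mathbf M(\sigma)$. Hence $e^{-\bs\xi}\mathbf K_{il}(d\xi)a_l/(\nu(\sigma)a_i)$ is the transition kernel of a random walk driven by an ergodic two-state chain. Differentiating the eigenvalue equation shows that its mean step is $\Lambda'(\sigma)$.

Put $\eta'=\eta/10$. As $\Lambda'$ takes all real values on $(-\zeta,\zeta)$, we can pick $\sigma$ from a finite set, independent of $\phi$, with $|\Lambda'(\sigma)-(\phi-3\eta')|\le\eta'$. Take $L$ large and then $J$ large. By the law of large numbers, the following has probability at least $c$, where $c$ does not depend on $L$: the walk stays in $I$ for $L-1$ steps, its displacement is then in $[(\phi-5\eta')L,(\phi-\eta')L]$, and its next direction is up. Undoing the tilt, these paths have total mass at least $c\,\nu(\sigma)^Le^{\bs(\phi-5\eta')L}$.

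A last up-step to a vertex of weight at least $1$ in $[Ax,2Ax)$ multiplies the mass by at least $c$. Finally $\bs<1$, and $\Lambda(\sigma)+\bs\phi\ge g(\phi,1)$ for either sign of $\sigma$, since $\Lambda$ is even. So the total is at least $2\lambda$ for large $L$.

Let $\delta=0$. Now $\lambda=\sqrt A\,(\log n)^{(1-\eta)L}$. Take $\log J=(\log n)^{1-\eta/2}$ and $L$ even. Count the paths whose interior vertices alternate between $[x/J,x)$ and $[x,Jx]$, using $p_{ij}\ge cw_i/\sqrt{ij}$. Each interior vertex contributes a factor $\sum w_i^2/i$ or $\sum1/j$ over its interval, which is at least $c\log J$. The two ends together contribute at least $c\sqrt A$. The total is at least $c^L(\log J)^{L-1}\sqrt A$, which exceeds $2\lambda$ if $L$ is large.
\end{proof}

\begin{proposition}[Growth of a front]\label{prop:grow}
Fix $\eps>0$, and let $t$ lie in a fixed compact subset of $(0,\infty)$. Let $n^\eps\le x\le x'=n^zx\le2n_1$. Suppose that an exploration has touched at most $n^{-\eps}x$ vertices and has a front of size $N\ge N_0$ at $x$. Then it can be continued so that wop it produces a front at $x'$ of size
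\[
N'=\min\big\{Nn^{g(z,t)-o(1)},\ n^{-\eps}x'\big\},
\]
whose tails are newly touched, unscanned, and of weight at least $1$. The continuation touches at most $N'n^{o(1)}$ new vertices and queries only slots with tails at most $n/2$. Each new vertex is joined to a tail of the first front by a path of length at most $th$ through new vertices. All estimates are uniform in the past of the exploration.
\end{proposition}

We call this \emph{growing the front to $x'$ in time $t$}.

\begin{proof}
Fix a small $\eta>0$. Take $L,J$ from Lemma~\ref{lem:block}, with $\Phi$ larger than every possible value of $2/t$. Put $q=\lfloor th/L\rfloor$ and $\phi=zh/(qL)$. Then $A^q=x'/x$, $\lambda\ge1$ and $\lambda^q\ge n^{g(z,t)-\eta t-o(1)}$. Let $K=(J\log n)^{5L}=N_0^{o(1)}$.

\emph{One slot.} Suppose that the current front is at $\tilde x\in[x,x']$, and that at most $n^{-\eps/2}\tilde x$ vertices are touched. Let $I=[\tilde x/J,J\tilde x]\subseteq[1,n/2]$. From one slot of the front we explore $L$ generations. First we reveal the slot. Then, for each new vertex of $I$ in generations $1,\dots,L-1$, we reveal its free slots and scan it over $I$. We abort once $K$ new vertices are touched. Let $X\le K$ be the number of vertices of generation $L$ that have weight at least $1$ and lie in $[A\tilde x,2A\tilde x)$. Each of them has a free slot, since $m\ge2$.

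By \eqref{eq:p}, conditioning on the past raises the probabilities for slots with tail in $I$ by at most a factor $1+o(1)$. So a slot with tail in $I$ has a given head in $I$ with conditional probability at most $CJ\log n/\tilde x$. Each explored vertex therefore yields on average at most $CJ^2\log n$ new vertices.

Consider the paths counted in Lemma~\ref{lem:block}. Those that meet the touched set after their first vertex have total mass at most $Kn^{-\eps/2}=o(1)$. Any other such path $\pi$ is present with conditional probability at least $P(\pi)$. Given that it is present, the exploration follows $\pi$ and counts its end in $X$, unless one of two things happens:
\begin{itemize}
\item the exploration is aborted, which has probability at most $L(CJ^2\log n)^L/K=o(1)$ by Markov's inequality;
\item an edge outside $\pi$ leads the exploration to a vertex of $\pi$, which has probability at most $K^2/\tilde x=o(1)$.
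\end{itemize}
Distinct paths that are followed end in distinct vertices. Hence $\E[X\mid\text{past}]\ge\frac32\lambda$.

\emph{One front.} Treat the $\tilde N\ge N_0$ slots of the front in turn. By the Azuma--Hoeffding inequality, the variables $X$ sum to at least $\lambda\tilde N$ with probability at least $1-\exp(-N_0/(8K^2))$, hence wop. This gives a front at $A\tilde x$, at the cost of at most $K\tilde N$ new touched vertices.

\emph{Iteration.} After $i$ rounds we keep a front at $A^ix$ of size $N^{(i)}=\min\{\lambda^iN,n^{-\eps}A^ix\}$. This is possible because $N\le n^{-\eps}x$ implies $N^{(i)}\le N^{(i+1)}\le\lambda N^{(i)}$. During the round that starts at $A^ix$, at most $n^{-\eps}x+qKN^{(i)}\le n^{-\eps/2}A^ix$ vertices are touched, as required above. After $q$ rounds we have the claim, with $\eta t+o(1)$ in place of $o(1)$. Now let $\eta$ tend to zero slowly with $n$.
\end{proof}

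\begin{proposition}[Distances]\label{prop:dist}
For every $\eps>0$, whp all vertices $y,y'$ of $G_n$ satisfy
\[
d(y,y')\le\big(D(\alpha_y,\alpha_{y'})+\eps\big)h .
\]
\end{proposition}

\begin{proof}
We first show that almost surely
\begin{equation}\label{eq:diam}
\operatorname{diam}(G_n)\le Ch_n\quad\text{for all large }n.
\end{equation}
From a vertex $y$, Lemma~\ref{lem:anc} finds either a vertex in $[1,\sqrt n]$ or a front at some $x\ge\sqrt n$. In the second case, grow the front at the same position, in time $2/\Lambda_0$, to size $n^{-1/10}x$. If no touched vertex lies in $[1,\sqrt n]$, each slot of the new front has its head there with probability at least $c\sqrt n/x$. So wop one of them does. By the Borel--Cantelli lemma, for all large $n$ every vertex of $G_n$ is within distance $Ch_n$ of $[1,\sqrt n]$. Iterating along $n,n^{1/2},n^{1/4},\dots$ proves \eqref{eq:diam}.

It now suffices to prove the proposition with $O(\eps)$ in place of $\eps$. Run the exploration of Lemma~\ref{lem:anc} from $y$ and from $y'$, with threshold $n^{10\eps}$. If the two meet, then $d(y,y')=o(h)$. Suppose that they do not. If either finds a vertex in $[1,n^{10\eps}]$, give it a front consisting of slots of $N_0$ untouched vertices of $[n^{10\eps},2n^{10\eps})$. By \eqref{eq:diam}, these vertices are within distance $O(\eps h)$ of its starting point.

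After interchanging $y$ and $y'$ if necessary, we have disjoint fronts at $n^\alpha\le n^{\alpha'}\le n_1$. They are within distance $O(\eps h)$ of $y$ and $y'$ respectively, and
\[
10\eps\le\alpha\le\alpha_y+10\eps,\qquad\alpha'\le\alpha_{y'}+10\eps .
\]
Grow the second front to $2n^{\alpha'}$ in time $3\eps/\Lambda_0$. Its size becomes $n^{3\eps+o(1)}$, and fewer than $n^{\alpha-\eps}$ vertices have been touched. Then grow the first front to $n^{\alpha'}$ in time $D(\alpha,\alpha')+\eps$. By \eqref{eq:g} and \eqref{eq:gD}, its size becomes $n^{\alpha'-\eps}$.

The tails of the first front are unscanned and have weight at least $1$. So each slot of the second front hits one of them with probability at least $cn^{-\eps}$, and wop some slot does. On the event \eqref{eq:diam} this gives $d(y,y')\le(D(\alpha_y,\alpha_{y'})+O(\eps))h$. The explorations fail with probability $O(n^{-3})$, so a union bound over pairs completes the proof.
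\end{proof}

\subsection{Metric dimension for $\tau\ge3$}\label{s:light}

We write $o_\eps(1)$ for a quantity that does not depend on $n$ and tends to zero with $\eps$. Recall that $0<\kappa\le1/2$ and $\gamma\le\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:light}, upper bound]
Fix a small $\eps>0$, and put $T=(1-\kappa)/\Lambda_0$ and $\eps'=\eps\Lambda_0/5$. Call a vertex $u$ \emph{bad} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $u$ lies on a cycle of length at most $9\eps h$;
\item[(ii)] $u$ is within distance $\eps h$ of $[1,n^\eps]$;
\item[(iii)] $|B(u,(T-\eps)h)|>n^{1-\eps'}$.
\end{enumerate}
Call it \emph{good} otherwise.

\emph{There are few bad vertices.} By Lemma~\ref{lem:path}, the expected numbers of vertices satisfying (i) and (ii) are at most $n^{9\eps\Lambda_0+o(1)}$ and $n^{\eps+g(1,\eps)+o(1)}$. Here $g(1,\eps)=\gamma+o_\eps(1)$.

Suppose that $u$ satisfies (iii). By Lemma~\ref{lem:ball} there is a vertex $y$, at distance $rh$ from $u$, with $g(1-\alpha_y,T-\eps-r)\ge1-2\eps'$. By \eqref{eq:g} we get $g(1-\alpha_y,T-r-\eps/2)\ge1$. So $r+D(\alpha_y,1)<T$, by \eqref{eq:gD}. Thus the second entry of \eqref{eq:kappa} at $(\alpha_y,r)$ exceeds $\kappa$, and the first entry must be at most $\kappa$. For such $y$ and $r$, \eqref{eq:mu} gives $\mu_{rh}(y)\le n^{\kappa+o(1)}/y$. Summing over $y$ and over the $O(h)$ values of $rh$, the expected number of vertices $u$ that admit such a $y$ is at most $n^{\kappa+o(1)}$.

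Altogether, whp at most $n^{\kappa+o_\eps(1)}$ vertices are bad.

\emph{Good pairs have many separating vertices.} Fix $u\ne v$ with $u>1$, and $k\in\{1,2\}$. We explore in three stages.

First, reveal the $k$th slot of $u$, and apply Lemma~\ref{lem:anc} from its head $u_k$ with threshold $n^\eps$. If a vertex in $[1,n^\eps]$ is found, then $u$ is bad and we stop. Otherwise grow the front to $n_1$ in time $\eps$, using Proposition~\ref{prop:grow} with $\eps/2$ in place of $\eps$. Let $Q_k$ be the set of touched vertices. It does not depend on $v$, and $|Q_k|\le n^{1-\eps/2+o(1)}$. Each of its vertices other than $u$ is within distance $2\eps h-1$ of $u_k$ in $G_n-u$.

Second, stop if $v\in Q_k$. Otherwise explore the ball $B'$ of radius $(T-\eps)h$ around $v$ in $G_n-Q_k$, by breadth-first search. Stop if it has more than $n^{1-\eps'}$ vertices, since $v$ is then bad. This stage queries no slot with tail in $Q_k$, so the front is still free.

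Third, grow the front at the same position $n_1$ in time $T-3\eps$. The touched set has size at most $n^{-\eps''}n_1$, where $\eps''=\frac12\min\{\eps/2,\eps'\}$, so Proposition~\ref{prop:grow} applies with $\eps''$. We obtain a set $Y$ of at least $n^{1-\kappa-o_\eps(1)}$ vertices outside $Q_k\cup B'$, all within distance $(T-\eps)h$ of $u$.

The failure probability is $O(n^{-3})$. So whp none of these explorations fails, for any $u,v,k$.

Now let $u$ and $v$ be good. By Lemma~\ref{lem:private}, we can choose $k$ so that every vertex of $Q_k$ is strictly closer to $u$ than to $v$. Then $v\notin Q_k$, and all three stages are completed. Suppose that some $y\in Y$ has $d(y,v)=d(y,u)$. A geodesic from $v$ to $y$ cannot meet $Q_k$, since otherwise $d(y,u)<d(y,v)$. Its length is at most $(T-\eps)h$, so $y\in B'$, a contradiction. Hence every vertex of $Y$ separates $u$ and $v$.

\emph{The resolving set.} Whp, a set of $n^{\kappa+o_\eps(1)}$ uniformly random vertices meets all these sets $Y$, of which there are at most $n^2$. Add the bad vertices to it. A pair that contains a bad vertex is separated by that vertex. So the set is resolving, and $\beta(G_n)\le n^{\kappa+o_\eps(1)}$ whp.
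\end{proof}

For the lower bound we must rule out that old sensors do better than young ones. This rests on the following inequality.

\begin{lemma}\label{lem:ineq}
Let $\alpha,\alpha'\in[0,1]$ and $r\ge0$, with $\Lambda_0(r+D(\alpha,1))\le1$. Then
\[
g\big(1-\alpha',\,r+D(\alpha,\alpha')\big)\le\Lambda_0\big(r+D(\alpha,1)\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ attain the maximum in $D:=D(\alpha,\alpha')$, with $\sigma=0$ if $\alpha=\alpha'=0$. Comparing with the value at $0$ and using $|\alpha-\alpha'|\le\alpha+\alpha'$, we get
\begin{equation}\label{eq:sig}
\Lambda(\sigma)\le(1+2\sigma)\Lambda_0 .
\end{equation}

Suppose that $\alpha'\ge\alpha$. Using this $\sigma$ in the definition of $D(\alpha,1)$ gives
\[
D(\alpha,1)\ge D+\frac{(1-\alpha')(\frac12+\sigma)}{\Lambda(\sigma)}\ge D+\frac{1-\alpha'}{2\Lambda_0}.
\]
The claim follows, because $g(1-\alpha',r+D)\le\frac12(1-\alpha')+\Lambda_0(r+D)$.

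Suppose that $\alpha'<\alpha$. Using this $\sigma$ in the definition of $g$, and then \eqref{eq:sig}, gives
\[
g(1-\alpha',r+D)\le\frac{1+\alpha}2-\sigma(1-\alpha)+r\Lambda(\sigma)\le\frac{1+\alpha}2+\Lambda_0r+\sigma\big(2\Lambda_0r-(1-\alpha)\big).
\]
We have $\Lambda_0D(\alpha,1)\ge\frac{1+\alpha}2$, so the hypothesis implies $2\Lambda_0r\le1-\alpha$. The right-hand side is therefore at most $\Lambda_0(D(\alpha,1)+r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}, lower bound]
Let $(\alpha,r)$ attain the maximum in \eqref{eq:kappa}. The second entry is positive, so $\alpha<1$. Fix a small $\eps>0$.

\emph{A set of central parents.} Start an exploration with a front of size $n^{\alpha+\eps}$ at $n^{\alpha+2\eps}$, and grow it to $n_1$ in time $r+\eps$. Let $\HH$ be the set of tails of the resulting front. It is determined by $G_{n/2}$, and $W_i\ge1$ on $\HH$. Moreover $|\HH|\ge n^\kappa$ wop, because
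\[
\alpha+\eps+g(1-\alpha-2\eps,r+\eps)\ge\alpha+g(1-\alpha,r)+\Lambda_0\eps\ge\kappa+\Lambda_0\eps .
\]
Define $S\ge|\HH|$ and $U$ as in Lemma~\ref{lem:sib}.

\emph{Every sensor reaches all of $\HH$ while its ball is small.} For a vertex $s$, let $R(s)=\max_{i\in\HH}d(s,i)$. By the triangle inequality and Proposition~\ref{prop:dist}, whp for all $s$ and $y$,
\[
R(s)-d(s,y)\le R(y)\le\big(D(\alpha,\alpha_y)+r+O(\eps)\big)h .
\]
Insert this in Lemma~\ref{lem:ball}, and use Lemma~\ref{lem:ineq} and the continuity of $g$. Whp, for all $s$,
\begin{equation}\label{eq:M}
|B(s,R(s))|\le n^{\Lambda_0(r+D(\alpha,1))+o_\eps(1)}\le n^{1-\kappa+o_\eps(1)}=:M .
\end{equation}
Any $u\in U$ captured by $s$ has $d(s,u)\le d(s,u^*)\le R(s)$, and so lies in this ball.

\emph{Every sensor captures few vertices.} Fix $s$ and condition on $G_{n/2}$. Run a breadth-first search from $s$. When level $t$ has just been found, we know exactly those further edges that have an endpoint in $B(s,t-1)$. A vertex $u>n/2$ of level $t$ is captured if and only if $u^*\notin B(s,t-1)$, that is, if and only if its first slot is still unknown.

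For these vertices $u$, the heads $u^*$ are conditionally independent, with their original laws conditioned to avoid $B(s,t-1)$. As long as $|B(s,t-1)|\le M$, this conditioning has probability $1-o(1)$, by \eqref{eq:p}. So each such $u$ lies in $U$ with conditional probability at most $CS/n$, by \eqref{eq:W}.

Consequently, among the first $M$ vertices of the search, the number of captured vertices of $U$ is stochastically dominated by a $\mathrm{Bin}(M,\min\{1,CS/n\})$ variable. Combining a Chernoff bound with \eqref{eq:M}, whp every $s$ captures at most $C'MS/n+\log^2n$ vertices of $U$. Lemma~\ref{lem:sib} now gives, whp,
\[
\beta(G_n)\ge\frac{cS}{C'MS/n+\log^2n}\ge c'\min\Big\{\frac nM,\frac S{\log^2n}\Big\}\ge n^{\kappa-o_\eps(1)} .\qedhere
\]
\end{proof}

\subsection{Metric dimension for $2<\tau<3$}

Now let $\delta<0$, so that $1/2<\gamma<1$. By Lemma~\ref{lem:w} and a Chernoff bound, whp
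\begin{equation}\label{eq:deg}
\deg(i)\le C(W_i+\log n)\le C'(n/i)^\gamma\log n\qquad\text{for all }i\le n.
\end{equation}
On this event, any set of at most $n^{1-a}$ vertices has total degree at most $n^{1-a(1-\gamma)+o(1)}$. Iterating, for fixed $a>0$ and $t$,
\begin{equation}\label{eq:small}
\text{only $o(n)$ vertices are within distance $t$ of }[1,n^{1-a}].
\end{equation}
Fix $1<b<\gamma/(1-\gamma)$ and $1/2<\gamma'<\gamma$. Let $\HH_K=\{i\le n:W_i\ge K\}$, and let $K_0=(\log n)^{C_0}$ with $C_0$ a large constant. Then $\HH_{K_0}\subseteq[1,n/2]$. The set $\HH_K$ contains every $i\le nK^{-1/\gamma}$ of weight at least $1$, so
\begin{equation}\label{eq:mass}
\sum_{i\in\HH_K}W_i\ge cnK^{-(1-\gamma)/\gamma}\qquad(K_0\le K\le n^{\gamma'}).
\end{equation}

\begin{lemma}\label{lem:core}
Whp $\operatorname{diam}(G_n)=O(\log N_0)$, and all $y,y'\in\HH_{K_0}$ satisfy
\[
d(y,y')\le6+2\log_b\frac{\log n}{\log W_y}+2\log_b\frac{\log n}{\log W_{y'}} .
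\]
\end{lemma}

\begin{proof}
Let $y\in\HH_{K_0}$ and $K=\min\{W_y^b,n^{\gamma'}\}$. Count the vertices $j>n/2$ whose first slot goes to $y$ and whose second slot goes to $\HH_K$. This is a sum of independent indicators. By \eqref{eq:W} and \eqref{eq:mass}, its mean is at least $cW_y^{1-b(1-\gamma)/\gamma}\ge\log^2n$. So wop $y$ is within distance two of $\HH_K$. In the same way, any two vertices of $\HH_{n^{\gamma'}}$ have at least $cn^{2\gamma'-1}$ common neighbours in expectation, and so have one wop. Iterating the first statement from $y$ and from $y'$, and then using the second, gives the displayed bound. That bound is $O(\log\log n)$.

For the diameter, apply Lemma~\ref{lem:anc} with a small threshold $n^{\eps_0}$. By Lemma~\ref{lem:w}(b) we have $[1,n^{\eps_0}]\subseteq\HH_{K_0}$. If instead a front at $x\le n_1$ is found, each of its slots has a head of weight at least $1$ with probability at least $c$, by \eqref{eq:p}. Such a head lies in $\HH_{K_0}$. So whp every vertex is within distance $O(\log N_0)$ of $\HH_{K_0}$.
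\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
\emph{Lower bound.} Fix $\eps\in(0,1/2)$, and take $\HH=\HH_{n^\eps}$ in Lemma~\ref{lem:sib}. By \eqref{eq:mass}, $S\ge cn^{1-\eps}$.

Suppose that $s$ captures $u\in U$, and let $u=y_0,y_1,\dots,y_k=s$ be a geodesic. Then
\[
k\le d(s,u^*)\le k-t+d(y_t,u^*),\qquad\text{so}\qquad d(y_t,u^*)\ge t\quad\text{for all }t\le k.
\]
In particular the geodesic does not use the first slot of $u$. Since $W_{u^*}\ge n^\eps$, Lemma~\ref{lem:core} shows that either $W_{y_t}<K_0$ or $W_{y_t}\le n^{C_\eps b^{-t/2}}$. By \eqref{eq:deg},
\begin{equation}\label{eq:far}
\deg(y_t)\le CK_0\,n^{C_\eps b^{-t/2}} .
\end{equation}

Choose $t_0$ with $\sum_{t>t_0}C_\eps b^{-t/2}\le\eps$. Call $u$ \emph{light} if, after its first slot is deleted, no vertex of $[1,n^{1-\eps/t_0}]$ is within distance $t_0$ of it. If $u$ is light, then
\begin{equation}\label{eq:near}
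\deg(y_t)\le CK_0\,n^{\eps/t_0}\qquad(t\le t_0).
\end{equation}
Now count the geodesics backwards from $s$. Their length is $O(\log N_0)$, and by \eqref{eq:far} and \eqref{eq:near} the number of light vertices of $U$ captured by $s$ is at most
\[
(CK_0)^{O(\log N_0)}\,n^{2\eps}=n^{2\eps+o(1)} .
\]
Whp this holds for all $s$ simultaneously.

Whether $u$ is light is independent of $u^*$. By \eqref{eq:small}, the expected number of vertices that are not light is $o(n)$. So by \eqref{eq:W}, the expected number of vertices of $U$ that are not light is $o(S)$. By Lemma~\ref{lem:sib}, whp every resolving set captures at least $cS/2$ light vertices of $U$. Hence $\beta(G_n)\ge n^{1-3\eps-o(1)}$ whp.

\emph{Upper bound.} Fix $\ell$, and put $L=4\ell+4$ and $a=1/(2L)$. By \eqref{eq:p}, the expected number of cycles of length at most $L$ inside $(n^{1-a},n]$ is at most $n^{aL+o(1)}=o(n)$. Together with \eqref{eq:small}, this shows that whp all but $o(n)$ vertices $u$ lie on no cycle of length at most $L$ and are at distance more than $\ell$ from vertex $1$.

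For such $u$ and $k=1,2$, follow the $k$th slot of $u$ and then first slots, to obtain a set $Q_k(u)$ of $\ell$ vertices. Choose each vertex as a sensor independently with probability $\ell^{-1/2}$. Add the $o(n)$ exceptional vertices, and add every $u$ for which $Q_1(u)$ or $Q_2(u)$ contains no chosen vertex. By Lemma~\ref{lem:private} the resulting set is resolving. Its expected size is at most $(\ell^{-1/2}+2e^{-\sqrt\ell}+o(1))n$. As $\ell$ is arbitrary, $\beta(G_n)/n\xrightarrow{p}0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.

\bibitem{Bab} L. Babai. On the complexity of canonical labeling of strongly regular graphs. \emph{SIAM J. Comput.} 9, 1980.

\bibitem{BA} A.-L. Barab\'asi and R. Albert. Emergence of scaling in random networks. \emph{Science} 286, 1999.

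\bibitem{BBCS} N. Berger, C. Borgs, J. T. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42, 2014.

\bibitem{BMP} B. Bollob\'as, D. Mitsche and P. Pra\l at. Metric dimension for random graphs. \emph{Electron. J. Combin.} 20(4), 2013.

\bibitem{BR} B. Bollob\'as and O. Riordan. The diameter of a scale-free random graph. \emph{Combinatorica} 24, 2004.

\bibitem{DM} S. Dereich and P. M\"orters. Random networks with sublinear preferential attachment: the giant component. \emph{Ann. Probab.} 41, 2013.

\bibitem{DHM} J. D\'iaz, H. Hartle and C. Moore. The metric dimension of sparse random graphs. \emph{Electron. J. Combin.} 33(1), 2026.

\bibitem{DHH} S. Dommers, R. van der Hofstad and G. Hooghiemstra. Diameters in preferential attachment models. \emph{J. Stat. Phys.} 139, 2010.

\bibitem{DGLZ} H. Du, S. Gong, Z. Li and H. Zhu. Asymptotic diameter of preferential attachment model. arXiv:2504.21741.

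\bibitem{HM} F. Harary and R. A. Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2, 1976.

\bibitem{HHR} R. S. Hazra, R. van der Hofstad and R. Ray. Percolation on preferential attachment models. Preprint, 2023.

\bibitem{Hof} R. van der Hofstad. \emph{Random Graphs and Complex Networks}, Volume 2. Cambridge University Press, 2024.

\bibitem{HZ} R. van der Hofstad and H. Zhu. Logarithmic typical distances in preferential attachment models. arXiv:2502.07961.

\bibitem{KRR} S. Khuller, B. Raghavachari and A. Rosenfeld. Landmarks in graphs. \emph{Discrete Appl. Math.} 70, 1996.

\bibitem{KO} J. Komj\'athy and G. \'Odor. Metric dimension of critical Galton--Watson trees and linear preferential attachment trees. \emph{European J. Combin.} 95:103317, 2021.

\bibitem{MZ} C. Mathieu and H. Zhou. A simple algorithm for graph reconstruction. \emph{ESA 2021}; arXiv:2112.04549.

\bibitem{MR} D. Mitsche and J. Ru\'e. On the limiting distribution of the metric dimension for random forests. \emph{European J. Combin.} 49, 2015.

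\bibitem{MJ} P. M\"urmann, R. Jaccard, M. Dreveton, A. Alavi Razavi Ravari and P. Thiran. Reducing sensor requirements by relaxing the network metric dimension. arXiv:2505.11193.

\bibitem{OT} G. \'Odor and P. Thiran. Sequential metric dimension for random graphs. \emph{J. Appl. Probab.} 58, 2021.

\bibitem{PTV} P. C. Pinto, P. Thiran and M. Vetterli. Locating the source of diffusion in large-scale networks. \emph{Phys. Rev. Lett.} 109:068702, 2012.

\bibitem{Sla} P. J. Slater. Leaves of trees. \emph{Congr. Numer.} 14, 1975.

\end{thebibliography}

\end{document}
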